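\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\mathbf n}}
\newcommand{\n}{\mathbf n}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\nh}[1]{\|#1\|_{\mathcal H^1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\HL}{\mathcal H^1_{L,\beta}}
\newcommand{\HK}{\mathcal H^1_{K,\alpha}}
\newcommand{\bH}{\mathbb H}
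\newcommand{\bV}{\mathbb V}
\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\mathbf D}
\newcommand{\cc}{\mathbf c}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Well-posedness of a bulk-surface NSCH system]{Global well-posedness of a two-dimensional bulk-surface Navier--Stokes--Cahn--Hilliard model: all coupling regimes and uniqueness of weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76T06, 35Q35, 76D03, 35A02}
\keywords{Navier--Stokes--Cahn--Hilliard system, bulk-surface interaction, unmatched densities, strong solutions, uniqueness of weak solutions}

\begin{abstract}
We consider the Knopf--Stange model for viscous bulk-surface mixtures in two dimensions, with singular potentials and non-degenerate Lipschitz mobilities. We prove that it has a unique global strong solution for all coupling parameters $K,L\in[0,\infty]$. No relation between the densities and no growth condition on the potentials is required. For data of finite energy, we show that weak solutions exist and become strong instantly. They are unique whenever $L>0$, for arbitrary densities. If $L=0$, they are unique provided that the bulk densities agree or the initial chemical potentials are square integrable. The proofs use a Meyers estimate and a duality argument along the diffusive mass flux. They do not use separation from the pure phases.
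\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\mathbb R^2$ be a bounded domain with boundary $\Ga$ and outer normal $\n$. Knopf and Stange \cite{KS} derived the following model for a binary fluid in $\Om$ that interacts with a binary fluid on $\Ga$. We state it in non-conservative form, as in \cite{S}:
\begin{subequations}\label{sys}
\begin{align}
&\rho\,\pt v+((\rho v+J)\cdot\nabla)v-\Div(2\nu_\Om\D v)+\nabla\pi=\mu\nabla\phi,\quad \Div v=0&&\text{in }\Om,\label{sys1}\\
&\sigma\pt w+((\sigma w+\mathbf K)\cdot\nabla_\Ga)w-\Div_\Ga(2\nu_\Ga\D_\Ga w)+\nabla_\Ga\pi_\Ga\notag\\
&\qquad=\theta\nabla_\Ga\psi-2\nu_\Om[\D v\,\n]_\tau+jw-\gamma w,\quad\Div_\Ga w=0&&\text{on }\Ga,\label{sys2}\\
&v=w,\quad v\cdot\n=0&&\text{on }\Ga,\\
&\pt\phi+v\cdot\nabla\phi=\Div(m_\Om\nabla\mu),\quad\mu=-\Delta\phi+F'(\phi)&&\text{in }\Om,\label{sys4}\\
&\pt\psi+w\cdot\nabla_\Ga\psi=\Div_\Ga(m_\Ga\nabla_\Ga\theta)-\beta m_\Om\pn\mu,\quad\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\pn\phi&&\text{on }\Ga,\label{sys5}\\
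&K\pn\phi=\alpha\psi-\phi,\quad Lm_\Om\pn\mu=\beta\theta-\mu&&\text{on }\Ga.\label{sys6}
\end{align}
\end{subequations}
The unknowns are the velocities $V=(v,w)$, the pressures $(\pi,\pi_\Ga)$, the phase-fields $u=(\phi,\psi)$ and the chemical potentials $M=(\mu,\theta)$. We prescribe $V(0)=V_0$ and $u(0)=u_0$. The symbols $\D,\D_\Ga$ denote symmetric gradients and $[\cdot]_\tau$ the tangential part. The coefficients $\rho,\nu_\Om,m_\Om$ depend on $\phi$, the coefficients $\sigma,\nu_\Ga,m_\Ga$ depend on $\psi$, and the friction $\gamma$ depends on both. The densities are affine functions with constant slopes $\rho',\sigma'$, and
\[
J=-\rho'm_\Om\nabla\mu,\qquad\mathbf K=-\sigma'm_\Ga\nabla_\Ga\theta,\qquad j=\tfrac12(\beta\sigma'-\rho')m_\Om\pn\mu .
\]
For $K=\infty$ or $L=\infty$, the corresponding condition in \eqref{sys6} is the homogeneous Neumann condition. The main example for $F$ and $G$ is the logarithmic potential.

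\medskip\noindent\textbf{Related literature.}
The bulk equations form the model of Abels, Garcke and Gr\"un (AGG) \cite{AGG}. For classical boundary conditions, weak solutions were constructed in \cite{ADG} and strong solutions in \cite{Gi,AGGi}. Uniqueness of two-dimensional weak solutions was proved in \cite{GMT} for matched densities. Chen and Du \cite{CD} treat a different model with a transported density, constant viscosity and mobility, and velocities in a critical space smaller than $L^2$. For the Cahn--Hilliard equation with non-degenerate $C^2$ mobility, uniqueness is due to \cite{CGGG}. The bulk-surface Cahn--Hilliard system is studied in \cite{S0,GKS}.

Weak solutions of \eqref{sys} were obtained in \cite{KS,S2}, and a Voigt regularization of a related system is analyzed in \cite{KLW}. The closest result to ours, and the only one on strong solutions of \eqref{sys} that we know of, is due to Stange \cite{S}. He proves global existence for $K\in(0,\infty)$, $C^2$ mobilities and viscosities, and potentials obeying a growth condition that forces separation from $\pm1$. For $L=0$ he also assumes $\beta\sigma'=\rho'$, and his uniqueness theorem requires $L>0$. Remarks in \cite{S} indicate extensions to $K=0$ for constant mobilities, and to $K=L=0$ when $F(\alpha s)=\alpha\beta G(s)$.

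\medskip\noindent\textbf{Goals and novelties of the paper.}
Theorem~\ref{T1} removes all these restrictions. Theorem~\ref{T2} extends well-posedness to data of finite energy, with one exception described in Remark~\ref{R:open}. To our knowledge, uniqueness in this class was not known for unmatched densities, even for the AGG model.

There are two main ingredients. First, the arguments of \cite{CGGG,S0,S} need $u\in L^4(0,T;H^2)$, which is not available for $K=0$. We replace this bound by the bilinear estimate \eqref{bil}. It follows from Meyers' higher integrability \cite{Me} and involves no regularity of $u$.

Second, without separation one can estimate the difference of two phase-fields only in $L^\infty H^{-1}\cap L^2H^1$. This gives no Lipschitz control of $J_1-J_2$. We write $J_1-J_2$ as the time derivative of a controlled field plus a remainder, and integrate by parts in time against a solution of the adjoint problem. For finite-energy data, $J$ can be of size about $t^{-3/4}$, which is supercritical for the momentum equation. We handle this by estimating derivatives along $J/\rho$ and using a cancellation of Jacobian type. Testing with a material derivative is a device familiar from Hoff \cite{Ho}, and Lemma~\ref{L:hol} adapts the time-regularity theory of Savar\'e \cite{Sa} for gradient flows.

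\medskip\noindent\textbf{Structure of this paper.}
Section~\ref{S2} contains notation, assumptions and elliptic estimates, and Section~\ref{S3} the main results. Existence and regularity are proved in Section~\ref{S4}, and uniqueness in Section~\ref{S5}. Both use Appendices~\ref{AppA} and~\ref{AppB}, which depend only on Section~\ref{S2}.

\section{Mathematical setting}\label{S2}

\subsection{Bulk-surface product spaces}
We write $\cL^q=L^q(\Om)\times L^q(\Ga)$, and define $\cW^{k,q}$ and $\cH^k$ in the same way. Products and gradients of pairs $f=(f_\Om,f_\Ga)$ are taken componentwise. The inner product of $\cL^2$ is $(\cdot,\cdot)$ and its norm is $\nm\cdot$. The norm of $\cL^q$ or $L^q$ is $\nm\cdot_q$. When the time interval is clear, $L^rX$ stands for the Bochner space. We write $A\lesssim B$ for $A\le CB$.

Let $\cW^{1,q}_{L,\beta}=\cW^{1,q}$ if $L>0$, and $\cW^{1,q}_{0,\beta}=\{f\in\cW^{1,q}:f_\Om=\beta f_\Ga\text{ on }\Ga\}$. Put $\HL=\cW^{1,2}_{L,\beta}$, and let $\nm\cdot_*$ be the norm of its dual. Set $\chi(L)=1/L$ for $0<L<\infty$ and $\chi(0)=\chi(\infty)=0$. With $m(u)=(m_\Om(\phi),m_\Ga(\psi))$, define
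\[
\fa_u(f,g)=(m(u)\nabla f,\nabla g)+\chi(L)\int_\Ga(\beta f_\Ga-f_\Om)(\beta g_\Ga-g_\Om).
\]
The same form with $m\equiv1$ is denoted by $(f,g)_L$, and $|f|_L^2=(f,f)_L$. The objects $\HK$, $(\cdot,\cdot)_K$, $|\cdot|_K$ are defined with $(K,\alpha)$ in place of $(L,\beta)$.

The space $\cN=\{k\in\HL:|k|_L=0\}$ is finite-dimensional and consists of locally constant pairs. Let $\Pi$ be the $\cL^2$-projection onto $\cN$. By compactness, $\nh{f-\Pi f}\lesssim|f|_L$ on $\HL$.

\subsection{Tangential and divergence-free vector fields}
A tangential divergence-free field on the curve $\Ga$ has the form $w=\omega\boldsymbol\tau$, where $\boldsymbol\tau$ is the unit tangent and $\omega$ is locally constant. Hence $\nabla_\Ga w=0$, and the convective and viscous surface terms on the left of \eqref{sys2} vanish.

Let $\bH$ be the space of pairs $W=(y,y_\Ga)\in\cL^2$ with $\Div y=0$, $y\cdot\n=0$ and $y_\Ga$ of this form. Let $P$ be the orthogonal projection onto $\bH$; its bulk part, also called $P$, is the Leray projection. We set
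\[
\bV=\{W\in\bH:y\in H^1(\Om),\ y|_\Ga=y_\Ga\},\qquad\bD=\{W\in\bV:y\in H^2(\Om)\},
\]
and $\bX(I)=H^1(I;\bH)\cap L^2(I;\bD)\cap C(\bar I;\bV)$. For $W$ and $Z=(z,z_\Ga)$ in $\bV$, put
\[
\fd_u(W,Z)=\int_\Om2\nu_\Om\D y:\D z+\int_\Ga\gamma\,y_\Ga\cdot z_\Ga,\qquad
\fs(B;W,Z)=\frac12\int_\Om(B\cdot\nabla)y\cdot z-(B\cdot\nabla)z\cdot y .
\]
By Korn's inequality, $\fd_u$ is coercive on $\bV$. Finally, $R=(\rho(\phi),\sigma(\psi))$.

\subsection{Assumptions}
The following hypotheses are in force throughout.
\begin{itemize}
\item[\textbf{(A1)}] The boundary $\Ga$ is of class $C^3$, not necessarily connected. Moreover $K,L\in[0,\infty]$, $\alpha\in[-1,1]$ and $\beta\in\mathbb R$.
\item[\textbf{(A2)}] The functions $\rho,\sigma$ are affine and positive on $[-1,1]$. The functions $m_\Om,m_\Ga,\nu_\Om,\nu_\Ga$ on $[-1,1]$ and $\gamma$ on $[-1,1]^2$ are Lipschitz and positive.
\item[\textbf{(A3)}] $F(s)=F_0(s)-\frac{c_F}2s^2$, where $F_0\in C([-1,1])\cap C^2(-1,1)$ is convex, $F_0(0)=F_0'(0)=0$, and $F_0'(s)\to\pm\infty$ as $s\to\pm1$. The same holds for $G(s)=G_0(s)-\frac{c_G}2s^2$.
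\item[\textbf{(A4)}] If $K<\infty$, then $|F_0'(\alpha s)|\le C(1+|G_0'(s)|)$ on $(-1,1)$.
\end{itemize}
On $\mathcal D=\{u\in\HK:\nm u_\infty\le1\}$ we define
\[
E(u)=\tfrac12|u|_K^2+\int_\Om F(\phi)+\int_\Ga G(\psi),\qquad E_{\rm tot}(V,u)=\tfrac12(RV,V)+E(u).
\]
Let $E_0$ be the same functional as $E$ with $F_0,G_0$, extended by $+\infty$ to $\cL^2$. We write $\mathsf cu=(c_F\phi,c_G\psi)$, $\mathsf f(u)=(F_0'(\phi),G_0'(\psi))$ and $\partial E(u)=\partial E_0(u)-\mathsf cu$, where $\partial E_0$ is the subdifferential in $\cL^2$. For $M=\partial E(u)$ and $\bar u\in\mathcal D$, convexity gives
\begin{equation}\label{sub}
E(\bar u)\ge E(u)+(M,\bar u-u)+\tfrac12|\bar u-u|_K^2-C\nm{\bar u-u}^2 .
\end{equation}

We call $u_0\in\mathcal D$ \emph{admissible} if $|(u_0,k)|<\nm k_{\cL^1}$ for all $k\in\cN\setminus\{0\}$. This says that no conserved mass takes an extreme value. It holds if $|u_0|<1$ a.e. For connected $\Ga$ it also follows from the mean value conditions of \cite{S}.

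\subsection{Important tools}
Let $\mathsf T$ extend functions from $\Ga$ to $\Om$ constantly along normals, with a smooth cut-off. It is bounded on $L^q$ and $W^{1,q}$, and its adjoint $\mathsf T^*$ is bounded on $L^2$ and $H^1$. The map
\begin{equation}\label{iso}
(\zeta,g)\mapsto(\zeta+\beta\mathsf Tg,g)
\end{equation}
is an automorphism of $\cL^q$ and an isomorphism from $W_0^{1,q}(\Om)\times W^{1,q}(\Ga)$ onto $\cW^{1,q}_{0,\beta}$. So for every $L$, the spaces $\cW^{1,q}_{L,\beta}$, $1<q<\infty$, form a complex interpolation scale.

\begin{lemma}\label{L:int}
For all $f\in\cH^1$ and $2\le q<\infty$,
\begin{equation}\label{int}
\nm f_q\lesssim\nm f_*^{1/q}\nh f^{1-1/q},\qquad\nh f^2\lesssim|f|_K^2+\nm f_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove $\nm f^2\lesssim\nm f_*\nh f$; the rest follows from the Gagliardo--Nirenberg and Young inequalities. For $L>0$ this is immediate. For $L=0$, \eqref{iso} gives
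\[
\nm f_*\simeq\nm{f_\Om}_{H^{-1}(\Om)}+\nm{f_\Ga+\beta\mathsf T^*f_\Om}_{H^{-1}(\Ga)}.
\]
Now use $[H^{-1},H^1]_{1/2}=L^2$ on $\Om$ and on $\Ga$, see \cite[Chapter 1]{LM}.
\end{proof}

\subsection{Elliptic problems with bulk-surface interaction}
Let $|u|\le1$, and let $r\in(\HL)'$ vanish on $\cN$. We denote by $S_ur\in\HL$ the solution of $\fa_u(S_ur,\cdot)=r$ with $\Pi S_ur=0$. Then $\fa_u(S_ur,S_ur)\simeq\nh{S_ur}^2\simeq\nm r_*^2$.

\begin{lemma}\label{L:mey}
There is $p>2$ such that the following estimates hold uniformly in $u$, whenever their right-hand sides are finite:
\begin{gather}
\nm{\nabla S_ur}_p\lesssim\nm r_{(\cW^{1,p'}_{L,\beta})'}\lesssim\nm r_*^{2/p}\nm r^{1-2/p},\label{mey}\\
\nm{f\nabla S_ur}\lesssim\nh f\nm r_*+\nm f_*\nh r.\label{bil}
\end{gather}
\end{lemma}
\begin{proof}
The form $\fa_u+(\cdot,\cdot)$ defines operators $\cW^{1,q}_{L,\beta}\to(\cW^{1,q'}_{L,\beta})'$ that are bounded uniformly in $u$. For $q=2$ they are uniformly invertible. By \v Sne\u\i berg's theorem \cite[Appendix]{ABES}, invertibility on a complex interpolation scale persists for nearby exponents, with bounds depending only on these norms. This gives $p>2$. Apply the inverse to $r+S_ur$ and use $\nm{S_ur}_p\lesssim\nm r_*$ to get the first inequality. The second is dual to the Sobolev embedding $\cW^{1,p'}_{L,\beta}\subset[\cL^2,\HL]_{2/p}$; for $L=0$ use \eqref{iso}.

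Let $1/q=1/2-1/p$. By \eqref{mey} and \eqref{int}, $\nm{\nabla S_ur}_p\lesssim\nm r_*^{1-1/q}\nh r^{1/q}$. Therefore
\[
\nm f_q\nm{\nabla S_ur}_p\lesssim(\nm f_*\nh r)^{1/q}(\nh f\nm r_*)^{1-1/q},
\]
and \eqref{bil} follows.
\end{proof}

We write $\Lambda=1+\nm{\nabla u}_\infty$. The next lemma is a quantitative form of regularity results in \cite{KL,S0}.

\begin{lemma}\label{L:W2}
Let $u$ be Lipschitz, $2\le q<\infty$ and $r\in\cL^q$. If $S\in\HL$ satisfies $\fa_u(S,\cdot)=(r,\cdot)$, then
\[
\nm S_{\cW^{2,q}}\le C_q(\nm r_q+\Lambda^2\nh S).
\]
\end{lemma}
\begin{proof}
If $L>0$, then $S_\Om$ solves a Neumann problem with datum $\chi(L)(\beta\mathsf TS_\Ga-S_\Om)/m_\Om$, and $S_\Ga$ solves an ordinary differential equation. Hence $S\in\cW^{2,q}$.

If $L=0$, test with $(\beta\tilde g,g)$, where $\tilde g\in H^1(\Om)$ extends $g\in H^{1/2}(\Ga)$ boundedly. This shows $m_\Ga\nabla_\Ga S_\Ga\in H^{1/2}$. We obtain in turn $S_\Ga\in H^{3/2}$, $S_\Om\in H^2$, $\pn S_\Om\in L^q(\Ga)$, $S_\Ga\in W^{2,q}$ and $S_\Om\in W^{2,q}$.

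In both cases, dividing the equations by $m(u)$ gives
\[
\nm S_{\cW^{2,q}}\lesssim\nm r_q+\Lambda\nm S_{\cW^{1,q}}+\nm{\pn S_\Om}_{L^q(\Ga)}.
\]
The last term is absorbed by Ehrling's lemma. For the middle term use $\nm S_{\cW^{1,q}}^2\lesssim\nh S\nm S_{\cW^{2,q}}$.
\end{proof}

The first part of the next lemma goes back to \cite{GKS}. We include a proof that covers all $K$.

\begin{lemma}\label{L:sing}
We have $M=\partial E(u)$ if and only if $u\in\cH^2$, $|u|<1$ a.e., $\mathsf f(u)\in\cL^2$, and the equations for $\mu$, $\theta$ and $\pn\phi$ in \eqref{sys4}--\eqref{sys6} hold. In that case, for $2\le q<\infty$,
\begin{equation}\label{sing}
\nm u_{\cW^{2,q}}+\nm{\mathsf f(u)}_q\le C_q(1+\nm M_q).
\end{equation}
If in addition $M\in\HL$ and $\Pi u=\Pi u_0$ with $u_0$ admissible, then $\Pi u_0$ is an interior point of $\Pi\mathcal D$, and
\begin{equation}\label{mean}
\nh M\le C(1+|M|_L),\qquad C=C(\Pi u_0).
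\end{equation}
\end{lemma}
\begin{proof}
The ``if'' part follows from convexity. Conversely, let $M=\partial E(u)\in\cL^q$ and put $g=M+\mathsf cu+u$. Let $f_k,g_k$ be $F_0',G_0'$ truncated at $\pm k$ and extended by $\pm k$ outside $(-1,1)$. They satisfy (A4) on $\mathbb R$, uniformly in $k$. Let $u_k=(\phi_k,\psi_k)\in\HK$ solve
\[
(u_k,\Xi)_K+\big(u_k+(f_k(\phi_k),g_k(\psi_k)),\Xi\big)=(g,\Xi)\qquad\text{for all }\Xi\in\HK.
\]
Then $\nh{u_k}\lesssim\nm g$, and Lemma~\ref{L:W2} with $m\equiv1$ and $(K,\alpha)$ gives $u_k\in\cW^{2,q}$.

Put $\lambda=\nm{\pn\phi_k}_{L^q(\Ga)}$. Testing the surface equation with $|g_k|^{q-2}g_k(\psi_k)$ gives $\nm{g_k(\psi_k)}_q\le\nm g_q+\lambda$. Next test the bulk equation with $h(\phi_k)$, where $h=|f_k|^{q-2}f_k$. The boundary term vanishes if $K=\infty$. Otherwise, the boundary condition, the monotonicity of $h$ and (A4) give
\[
\int_\Ga\pn\phi_k\,h(\phi_k)\le\int_\Ga\pn\phi_k\,h(\alpha\psi_k)\lesssim\lambda(1+\nm{g_k(\psi_k)}_q)^{q-1}.
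\]
Thus $\nm{f_k(\phi_k)}_q+\nm{g_k(\psi_k)}_q+\nm{u_k}_{\cW^{2,q}}\lesssim1+\nm g_q+\lambda$, and $\lambda$ is absorbed by Ehrling's lemma. A subsequence converges uniformly to some $\tilde u$. By Fatou's lemma, $|\tilde u|<1$ a.e., so we can pass to the limit in the equations. The ``if'' part gives $g\in\tilde u+\partial E_0(\tilde u)$. Hence $\tilde u=u$, and \eqref{sing} holds.

Since $|\alpha|\le1$, the set $\mathcal D$ is $\cL^2$-dense in the unit ball of $\cL^\infty$. So $\sup_{\bar u\in\mathcal D}(\bar u,k)=\nm k_{\cL^1}>(u_0,k)$ for all $k\in\cN\setminus\{0\}$. Consequently $\Pi u_0$ is interior to the convex hull of finitely many points $\Pi\bar u_i$ with $\bar u_i\in\mathcal D$. By \eqref{sub}, $(M,\bar u_i-u)\le C$. Hence $(\Pi M,\Pi\bar u_i-\Pi u_0)\lesssim1+|M|_L$ for each $i$, which gives \eqref{mean}.
\end{proof}

\section{Main results}\label{S3}

Given $V\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$, a \emph{weak solution of the Cahn--Hilliard subsystem} is a pair
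\[
u\in L^\infty(0,T;\HK)\cap H^1(0,T;(\HL)'),\qquad M\in L^2(0,T;\HL),
\]
such that $u(0)=u_0$ and, for a.e.\ $t$,
\begin{equation}\label{CH}
M=\partial E(u),\qquad\langle\pt u,\Xi\rangle+\fa_u(M,\Xi)=(uV,\nabla\Xi)\quad\text{for all }\Xi\in\HL.
\end{equation}

\begin{definition}\label{D:weak}
A \emph{weak solution} of \eqref{sys} is a triple $(V,u,M)$ with the following properties.
\begin{itemize}
\item $V\in C_w([0,\infty);\bH)\cap L^2_{\rm loc}([0,\infty);\bV)$ and $V(0)=V_0$.
\item $(u,M)$ is a weak solution of \eqref{CH} on every $[0,T]$.
\item $E_{\rm tot}(V(t),u(t))\le E_{\rm tot}(V_0,u_0)$ for a.e.\ $t$.
\item With $B=\rho v+J$, for every $Z\in\bD$ and in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{weak}
\ddt(RV,Z)-\int_\Om(B\cdot\nabla)z\cdot v+\int_\Ga j\,w\cdot z_\Ga+\fd_u(V,Z)=(M\nabla u,Z).
\end{equation}
\end{itemize}
\end{definition}
For $L>0$ one has $m_\Om\pn\mu=\chi(L)(\beta\theta-\mu)$. For $L=0$ the flux $j$ is meaningful as well, because Theorem~\ref{T:CH} shows that $\mu\in L^2_{\rm loc}((0,\infty);H^2)$.

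\begin{theorem}\label{T1}
Assume \textup{(A1)--(A4)}. Let $V_0\in\bV$ and let $u_0\in\mathcal D$ satisfy
\begin{equation}\tag{C}\label{C}
M_0:=\partial E(u_0)\ \text{exists and belongs to }\HL .
\end{equation}
Then \eqref{sys} has a global strong solution. That is, the equations hold a.e.\ and, for all $q<\infty$,
\begin{equation}\label{reg}
\begin{aligned}
&V\in BC([0,\infty);\bV)\cap L^2_{\rm uloc}([0,\infty);\bD)\cap H^1_{\rm uloc}([0,\infty);\bH),\quad(\pi,\pi_\Ga)\in L^2_{\rm uloc}([0,\infty);\cH^1),\\
&u\in L^\infty(0,\infty;\cW^{2,q}),\quad\pt u\in L^\infty(0,\infty;(\HL)')\cap L^2_{\rm uloc}([0,\infty);\cH^1),\\
&M\in L^\infty(0,\infty;\HL)\cap L^2_{\rm uloc}([0,\infty);\cW^{2,q}),\quad\mathsf f(u)\in L^\infty(0,\infty;\cL^q).
\end{aligned}
\end{equation}
The triple $(V,u,M)$ is unique, even among weak solutions.
\end{theorem}

\begin{theorem}\label{T2}
Assume \textup{(A1)--(A4)}. Let $V_0\in\bH$ and let $u_0\in\mathcal D$ be admissible.
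\begin{itemize}
\item[(i)] A weak solution exists. Every weak solution satisfies $(V,u)\in C([0,\infty);\bH\times\cH^1)$, is strong with the regularity \eqref{reg} on $[\tau,\infty)$ for each $\tau>0$, and obeys
\begin{equation}\label{energy}
E_{\rm tot}(V(t),u(t))+\int_0^t\fd_u(V,V)+\fa_u(M,M)\,\mathrm ds=E_{\rm tot}(V_0,u_0)\qquad(t\ge0).
\end{equation}
\item[(ii)] The weak solution is unique in each of the following cases:
\[
\textup{(a)}\ L\in(0,\infty];\qquad\textup{(b)}\ \rho'=0;\qquad\textup{(c)}\ \partial E(u_0)\text{ exists in }\cL^2 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{C} is the compatibility condition of \cite{S}. It implies admissibility and (c). Under the hypotheses of \cite{S}, our solution coincides with the one found there. The additional regularity obtained in \cite{S}, such as $u\in L^\infty\cH^3$, uses the stronger hypotheses of that paper and is not claimed here.
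\end{remark}

\begin{remark}\label{R:open}
We do not settle uniqueness when $L=0$, $\rho'\neq0$ and (c) fails. In that case the normal flux $J\cdot\n$ is of the same order as $J$ near $t=0$, and the proof of Lemma~\ref{L:split} does not apply.
\end{remark}

\begin{remark}
Delete all surface unknowns, take $K=L=\infty$, and let $\bV$ consist of the divergence-free fields in $H_0^1(\Om)$. The proofs below then apply with the surface terms omitted. They give Theorem~\ref{T2}, including uniqueness, for the two-dimensional AGG model with no-slip and Neumann conditions.
\end{remark}

\section{Existence of global-in-time solutions}\label{S4}

We call $(u,M)$ \emph{regular} on a bounded interval if it has the regularity \eqref{reg} there. Let $(u,M)$ be a regular solution of \eqref{CH} with velocity $\bar V=(\bar v,\bar w)$. Then $B=\rho\bar v+J\in L^4L^4$ and $j\in L^2L^2(\Ga)$. Define
\begin{equation}\label{m1}
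\fm(W,Z)=(R\pt W,Z)+\int_\Om(B\cdot\nabla)y\cdot z-\int_\Ga j\,y_\Ga\cdot z_\Ga .
\end{equation}
We have $\pt\rho+\Div B=0$ and $B\cdot\n=-\rho'm_\Om\pn\mu$. Since $y_\Ga\cdot z_\Ga$ is locally constant, \eqref{sys5} gives
\[
\int_\Ga(\pt\sigma+\beta\sigma'm_\Om\pn\mu)\,y_\Ga\cdot z_\Ga=0.
\]
Integration by parts therefore yields
\begin{equation}\label{m2}
\fm(W,Z)=(R\pt W,Z)+\tfrac12(\pt R\,W,Z)+\fs(B;W,Z),\qquad\fm(W,Z)+\fm(Z,W)=\ddt(RW,Z).
\end{equation}
The flux $j$ has disappeared from \eqref{m2}. This is why no relation between $\rho'$ and $\sigma'$ is needed.

For $Z\in\bV$ we have $Z\cdot\nabla u\in\HK$, also when $K=0$. Testing $M=\partial E(u)$ with this pair gives
\begin{equation}\label{cap}
(M\nabla u,Z)=-(u\nabla M,Z)=\int_\Om\nabla\phi\otimes\nabla\phi:\nabla z .
\end{equation}
For $\bar V=V\in\bX$, identity \eqref{weak} is equivalent to
\begin{equation}\label{mom}
\fm(V,Z)+\fd_u(V,Z)=(M\nabla u,Z)\qquad\text{for all }Z\in\bV.
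\end{equation}
By the Helmholtz decomposition on $\Om$ and on $\Ga$, this is equivalent to \eqref{sys1}--\eqref{sys2} with $(\pi,\pi_\Ga)\in L^2\cH^1$. Lemma~\ref{L:lin} solves the linear problems $\pm\fm(W,\cdot)+\fd_u(W,\cdot)=(\mathbf g,\cdot)$, forward in time for the plus sign and backward for the minus sign.

\begin{proof}[Proof of existence in Theorem~\ref{T1}, and of Theorem~\ref{T2}(i)]\

\textbf{Step 1: The fixed point.}
Assume \eqref{C} and $V_0\in\bV$. Let $\mathbb Y=C([0,T];\bH)\cap L^2(0,T;\bV)$. For $\bar V\in\mathbb Y$, let $(u,M)$ be the regular solution of \eqref{CH} given by Theorem~\ref{T:CH}. Let $W=\mathcal T\bar V\in\bX(0,T)$ solve
\[
\fm(W,\cdot)+\fd_u(W,\cdot)=(M\nabla u,\cdot),\qquad W(0)=V_0 .
\]
The map $\mathcal T$ sends bounded sets to bounded subsets of $\bX(0,T)$, and these are relatively compact in $\mathbb Y$.

Let $\bar V_k\to\bar V$ in $\mathbb Y$. By \eqref{stab} and the bounds of Theorem~\ref{T:CH}, $u_k\to u$ in $C([0,T];\cW^{1,\infty})$. Also $\pt u_k\rightharpoonup\pt u$ in $L^2\cH^1$ and $M_k\rightharpoonup M$ in $L^2\cH^2$. Along subsequences, $\mathcal T\bar V_k$ converges weakly in $H^1\bH\cap L^2\bD$ and strongly in $\mathbb Y$. This suffices to pass to the limit in the linear equation. Its solution is unique, so $\mathcal T$ is continuous.

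Suppose $\bar V=\lambda W$ with $W=\mathcal T\bar V$ and $\lambda\in[0,1]$. By \eqref{m2}, \eqref{cap} and \eqref{CHen},
\[
\ddt\Big(E(u)+\frac\lambda2(RW,W)\Big)+\fa_u(M,M)+\lambda\fd_u(W,W)=0 .
\]
So $\bar V$ is bounded in $\mathbb Y$ independently of $\lambda$, and Schaefer's theorem gives a fixed point. It is a strong solution on $[0,T]$ and satisfies \eqref{energy}. Since \eqref{C} holds at almost every time, we may restart and obtain a solution on $[0,\infty)$.

\textbf{Step 2: Uniform bounds.}
By \eqref{energy}, $V$ is bounded in $L^\infty(0,\infty;\bH)\cap L^2(0,\infty;\bV)$ and $|M|_L$ is bounded in $L^2(0,\infty)$. Apply \eqref{smooth} and \eqref{CHreg} on intervals of fixed length. This gives the bounds \eqref{reg} for $(u,M)$ on $[\tau/2,\infty)$.

Every interval of length $\tau/2$ contains a time $s$ with $\nm{V(s)}_\bV^2\le C/\tau$. Lemma~\ref{L:lin}, started at such times, gives the bounds for $V$ on $[\tau,\infty)$. These bounds depend on the data only through $\Pi u_0$ and an upper bound for the initial energy. Together with Step 1 they prove \eqref{reg}.

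\textbf{Step 3: Data of finite energy.}
Choose $V_0^k\in\bV$ with $V_0^k\to V_0$ in $\bH$. Let $u_0^k$ be the result of one step of the scheme \eqref{scheme}, with zero velocity and $h=1/k$. Then $u_0^k$ satisfies \eqref{C}, $\Pi u_0^k=\Pi u_0$, $E(u_0^k)\le E(u_0)$ and $\nm{u_0^k-u_0}_*\to0$.

By Step 2, a subsequence of the corresponding solutions converges on compact subintervals of $(0,\infty)$, as in Step 1, to a strong solution $(V,u,M)$. The energy bounds show that $(u,M)$ solves \eqref{CH} with $u(0)=u_0$, and that the energy inequality of Definition~\ref{D:weak} holds.

It remains to identify $V(0)$. We drop the index $k$ and fix $Z\in\bD$. Extend the locally constant function $w\cdot z_\Ga$ to a function $\zeta$ that is bounded in $C^1(\bar\Om)$. Then
\[
\int_\Ga m_\Om\pn\mu\,\zeta=\int_\Om\pt\phi\,\zeta+(m_\Om\nabla\mu-\phi v)\cdot\nabla\zeta .
\]
Hence \eqref{weak} gives
\[
\Big|\ddt(RV,Z)\Big|\le C_Z\big(\nm B_2\nm v_4+\nm{\pt u}+\nm V_\bV+|M|_L\big).
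\]
By \eqref{int} and \eqref{smooth}, $\int_t^{2t}\nm{\pt u}\lesssim t^{1/4}$ for $t\le1$. The other terms are bounded in $L^{4/3}(0,1)$. So $|(RV,Z)(t)-(RV,Z)(0)|\le C_Zt^{1/4}$, uniformly in $k$. In the limit, since $R(t)\to R(0)$ boundedly and in measure, we get $V(t)\rightharpoonup V_0$ as $t\to0$.

\textbf{Step 4: Regularity of an arbitrary weak solution.}
By Theorem~\ref{T:CH}, $(u,M)$ is regular on $[s,T]$ for $s>0$. Choose $s$ with $V(s)\in\bV$. Let $W\in\bX(s,T)$ solve the linear problem of Step 1 with $\bar V=V$ and $W(s)=V(s)$. Then $\tilde V=V-W$ satisfies \eqref{weak} with the same coefficients and zero right-hand side. In particular $P(R\tilde V)\in H^1(s,T;\bV')$.

Let $Z\in\bX(s,T)$ solve $-\fm(Z,\cdot)+\fd_u(Z,\cdot)=(\tilde V,\cdot)$ with $Z(T)=0$. Mollification in time justifies testing with $Z$, which gives $\ddt(R\tilde V,Z)=-\nm{\tilde V}^2$. Both endpoint terms vanish, so $V=W$. The solution is therefore strong for positive times, and satisfies the energy identity between any two of them.

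By Theorem~\ref{T:CH}, $u(t)\to u_0$ in $\cH^1$ as $t\to0$. The energy inequality then gives $\limsup_{t\to0}\nm{R^{1/2}V(t)}\le\nm{R(0)^{1/2}V_0}$. Together with weak continuity, this implies $V(t)\to V_0$ in $\bH$. Now \eqref{energy} follows, and Step 2 applies.
\end{proof}

\section{Uniqueness}\label{S5}

We prove Theorem~\ref{T2}(ii), which contains the uniqueness statement of Theorem~\ref{T1}. Let $(V_i,u_i,M_i)$, $i=1,2$, be weak solutions with the same data, and assume (a), (b) or (c). It suffices to show that they agree on some interval $[0,T]$. Indeed, \eqref{reg} and the closedness of $\partial E_0$ show that (c) holds at every positive time, so the argument can be restarted.

Put $U=V_1-V_2$ and $\delta=u_1-u_2$. An index $i$ on a coefficient or form refers to the $i$-th solution. We take $T\le T_0\le1/4$, where $T_0$ is so small that $\nm{v_i}_{L^4(0,2T_0;L^4)}$ is below a constant determined by (A1) and (A2).

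Unless stated otherwise, time norms are taken over $I=(t,2t)$ with $t\le T/2$. We write $A\la B$ if for every $\eta>0$ we have $A\le C_\eta t^{-\eta}B$, with $C_\eta$ independent of $t$ and $T$. The exponent $q<\infty$ is arbitrarily large, and $2+$ is an exponent sufficiently close to $2$, depending on $\eta$. We often use
\begin{equation}\label{GN}
\nm f_r\lesssim\nm f^{1-\vartheta}\nm f_{\cW^{1,q}}^\vartheta,\qquad\vartheta=\frac{1-2/r}{2-2/q},\quad2\le r\le\infty .
\end{equation}
Since $q$ is arbitrary, $\vartheta$ may be replaced by $\frac12-\frac1r$ in estimates written with $\la$.

\subsection{Estimates near the initial time}
In this subsection we drop the index $i$, and $\Lambda$ denotes the supremum over the time interval. From \eqref{smooth}, \eqref{CHreg} and \eqref{GN} we obtain successively
\begin{equation}\label{base}
\begin{gathered}
\nm M_{L^\infty\cH^1}+\nm u_{L^\infty\cW^{2,q}}+\nm{\pt u}_{L^\infty(\HL)'}+\nm{\pt u}_{L^2\cH^1}\lesssim t^{-1/2},\qquad\Lambda\la t^{-1/4},\\
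\nm M_{L^2\cW^{2,q}}\la t^{-1/2},\qquad\nm{\nabla M}_{L^2\cL^r}\la t^{-\frac14+\frac1{2r}}\quad(2\le r\le\infty).
\end{gathered}
\end{equation}
Thus $\cc=J/\rho$ satisfies
\begin{equation}\label{cb}
\nm\cc_{L^2W^{1,q}}\la t^{-1/2},\qquad\nm\cc_{L^2L^\infty}\la t^{-1/4}.
\end{equation}
These bounds, and the next lemma, also hold on $(t/2,4t)$. That lemma is the only place where (a), (b) or (c) is used.

\begin{lemma}\label{L:split}
We can write $\cc=b+b'$, where $b\cdot\n=0$ on $\Ga$, $b$ satisfies \eqref{cb}, and $\nm{b'}_{L^3L^\infty}\la t^{-1/6}$.
\end{lemma}
\begin{proof}
In case (b), $\cc=0$. In case (a), take $b'=-\rho'\rho^{-1}\chi(L)(\beta\mathsf T\theta-\mu)\mathsf T\n$. Then $b'\cdot\n=\cc\cdot\n$ by \eqref{sys6}, and $b'$ satisfies \eqref{cb}. Moreover $\nm M_\infty\lesssim\nh M^{1-\eta}\nm M_{\cH^2}^\eta$ for small $\eta>0$. So \eqref{base} gives $\nm{b'}_{L^3L^\infty}\la t^{1/3-1/2}$.

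In case (c), take $b=0$. Let $f=u(t)-u_0$ and $A=\int_0^t|M|_L^2$. The identity \eqref{CHen} and the inequality \eqref{sub} at $u_0$ give $A+\nh f^2\lesssim t+\nm f$. Also $\nm f_*\lesssim t^{1/2}A^{1/2}+t$. By \eqref{int},
\[
\nm f^2\lesssim t^{1/2}(A+t+\nh f^2)\lesssim t^{1/2}(t+\nm f).
\]
Hence $\nm f+A\lesssim t^{1/2}$. Now \eqref{smooth} and \eqref{CHreg} give $\nm M_{L^\infty\cH^1}+\nm M_{L^2\cW^{2,q}}\la t^{-1/4}$. By \eqref{GN} and H\"older's inequality in time, $\nm\cc_{L^3L^\infty}\la t^{1/12-1/4}$.
\end{proof}

For $W\in\bX$ we define $DW=(\pt y+\cc\cdot\nabla y,\pt y_\Ga)$ and
\[
e(W)=\nm W_{L^\infty\bH}+\nm W_{L^2\bV},\qquad Q(W)=\nm W_{L^\infty\bV}+\nm W_{L^2\bD}+\nm{DW}_{L^2\cL^2}.
\]

\begin{lemma}\label{L:dy}
Let $I'\subset(t/2,4t)$ be an interval, and let $W\in\bX(I')$ solve $\pm\fm(W,\cdot)+\fd_u(W,\cdot)=(\mathbf g,\cdot)$. Suppose that $W$ vanishes at the left endpoint (plus sign) or at the right endpoint (minus sign). Then, with norms over $I'$,
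\[
Q(W)\le C\nm{\mathbf g}_{L^2\cL^2}+C_\eta t^{-1/2-\eta}e(W)\qquad\text{for every }\eta>0,
\]
where $C$ depends only on \textup{(A1)} and \textup{(A2)}.
\end{lemma}
\begin{proof}
We treat the plus sign; the other case follows by reversing time. Write $Q=Q(W)$, $e=e(W)$ and $\dot W=(\pt y+b\cdot\nabla y,\pt y_\Ga)$. With the Stokes operator $\cA_u$ of Appendix~\ref{AppB}, the equation reads
\begin{equation}\label{dy1}
P(R\dot W)+\cA_uW=P\tilde{\mathbf g},\qquad\tilde{\mathbf g}=\mathbf g+\big(-\rho(v+b')\cdot\nabla y,\ jy_\Ga\big).
\end{equation}
The new terms satisfy
\begin{equation}\label{dy2}
\begin{gathered}
\nm{v\cdot\nabla y}_{L^2L^2}\le C\nm v_{L^4L^4}Q,\qquad\nm{jy_\Ga}_{L^2L^2(\Ga)}\la t^{-1/2}e,\\
\nm{b'\cdot\nabla y}_{L^2L^2}\le\nm{b'}_{L^3L^\infty}\nm{\nabla y}_{L^6L^2}\la t^{-1/6}Q^{2/3}e^{1/3}.
\end{gathered}
\end{equation}

The scalar $y\wedge b=y_1b_2-y_2b_1$ vanishes on $\Ga$, because both fields are tangential. Up to sign, $\nabla^\perp(y\wedge b)$ equals $b\cdot\nabla y-y\cdot\nabla b+y\Div b$. So this field is fixed by $P$, and
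\[
\nm{(1-P)\dot W}\lesssim\varkappa:=\nm{\,|y||\nabla b|\,}_2 .
\]
Testing \eqref{dy1} with $P\dot W$ gives, for some $c_0>0$,
\[
c_0\nm{\dot W}^2+(\cA_uW,\pt W)-\int_\Om\Div(2\nu_\Om\D y)\cdot(b\cdot\nabla y)\lesssim\nm{\tilde{\mathbf g}}^2+\varkappa^2+\varkappa\big(\nm W_\bD+\Lambda\nm W_\bV\big).
\]
Here $2(\cA_uW,\pt W)=\ddt\fd_u(W,W)-(\pt\fd_u)(W,W)$. Since $b\cdot\n=0$, we also have
\[
-\int_\Om\Div(2\nu_\Om\D y)\cdot(b\cdot\nabla y)=\int_\Om2\nu_\Om\D y:(\nabla y\nabla b)-\Div(\nu_\Om b)|\D y|^2-\int_\Ga2\nu_\Om\D y\,\n\cdot(b\cdot\nabla y).
\]
This holds for smooth $y$, and by density for $y\in H^2$. On $\Ga$, the field $b\cdot\nabla y$ is a tangential derivative of $y_\Ga=\omega\boldsymbol\tau$, so $|b\cdot\nabla y|\lesssim|b||y_\Ga|$.

Put $k=|\nabla b|+\Lambda|b|+|\pt\phi|$, so that $\nm k_{L^2L^q}\la t^{-1/2}$. We integrate in time, and bound $\nm W_\bD$ by \eqref{dy1} and Lemma~\ref{L:stokes}. This gives
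\begin{align*}
Q^2\le{}&C\nm{\tilde{\mathbf g}}_{L^2\cL^2}^2+C\nm{b'\cdot\nabla y}_{L^2L^2}^2+C\big(\Lambda^4+\nm{\pt u}_{L^1\cH^1}\big)e^2\\
&+C\nm\varkappa_{L^2}\big(\nm\varkappa_{L^2}+Q+\Lambda e\big)+C\iint k|\nabla y|^2+C\nm b_{L^2L^\infty}eQ .
\end{align*}
For each small $\epsilon>0$, interpolation yields
\begin{align*}
\nm\varkappa_{L^2}&\le\nm{\nabla b}_{L^2L^q}\nm y_{L^\infty L^{2+}}\la t^{-1/2}e^{1-\epsilon}Q^\epsilon,\\
\iint k|\nabla y|^2&\le\nm k_{L^2L^q}\nm{\nabla y}_{L^4L^{2+}}^2\la t^{-1/2}e^{1-\epsilon}Q^{1+\epsilon}.
\end{align*}
In the second line we used $\nm{\nabla y}_{L^4L^2}^2\lesssim eQ$ and $\nm{\nabla y}_{L^4L^4}\lesssim Q$. The claim now follows from \eqref{base}, \eqref{dy2}, the smallness of $\nm v_{L^4L^4}$ and Young's inequality.
\end{proof}

Apply the lemma to $\zeta V$, where $\zeta$ is a time cut-off with $\zeta=1$ on $I$, $\zeta(t/2)=0$ and $|\zeta'|\lesssim1/t$. The source is $\zeta'RV-\zeta u\nabla M$. Using also \eqref{cb}, we find on $I$
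\begin{equation}\label{QV}
Q(V)\la t^{-1/2},\qquad\nm{\pt V}_{L^2\cL^2}\la t^{-3/4}.
\end{equation}

\subsection{A first comparison of the fluxes}
The next estimate is not linear in $U$. Its role is to gain a power of $t$ over \eqref{cb}.

\begin{lemma}\label{L:hol}
We have $\nm\delta_{L^\infty\cL^\infty}\la t^{1/10}$ and $\nm{\cc_1-\cc_2}_{L^2L^\infty}\la t^{-\frac14+\frac1{40}}$.
\end{lemma}
\begin{proof}
Since $U$ is bounded, \eqref{stab} gives $\nm{\delta(s)}_*\lesssim s$. Let $h=t^{7/5}$, $s\in I$, $\tau\in[s,s+h]$ and $i\in\{1,2\}$. By \eqref{base}, \eqref{int} and \eqref{GN}, the pair $f=u_1(\tau)-u_i(s)$ satisfies
\begin{equation}\label{h1}
\nm f^2\lesssim\nm f_*\lesssim t+ht^{-1/2}\lesssim t^{9/10},\qquad\nm f_\infty\la t^{9/40}t^{-1/8}=t^{1/10}.
\end{equation}
This proves the first claim.

Let $A_i=\fa_{u_i}(M_i,M_i)$, so that $A_i\lesssim1/t$. By \eqref{CHen}, $\ddt E(u_i)=-A_i+O(t^{-1/2})$. By \eqref{sub},
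\[
|E(u_1)-E(u_2)|\lesssim\max_i\nh{M_i}\nm\delta_*+\nm\delta^2\lesssim t^{1/2}.
\]
Consequently $|\int_IA_1-A_2|\lesssim t^{1/2}$.

Now use \eqref{sub} with $u=u_i(s)$ and $\bar u=u_1(s+h)$. The two sides are evaluated by \eqref{CHen} and \eqref{CH}:
\begin{align*}
E(u_1(s+h))-E(u_i(s))&=-\int_s^{s+h}A_1\,\mathrm d\tau+O(t^{1/2}),\\
(M_i(s),u_1(s+h)-u_i(s))&=-\int_s^{s+h}\fa_{u_1(\tau)}(M_1(\tau),M_i(s))\,\mathrm d\tau+O(t^{1/2}).
\end{align*}
Together with \eqref{h1}, this gives
\[
\int_s^{s+h}\fa_{u_1(\tau)}\big(M_1(\tau),M_1(\tau)-M_i(s)\big)\,\mathrm d\tau\le Ct^{1/2}.
\]
We use $2\fa(x,x-y)=\fa(x-y,x-y)+\fa(x,x)-\fa(y,y)$. By \eqref{h1}, $\fa_{u_1(\tau)}(M_i(s),M_i(s))\le(1+C_\eta t^{1/10-\eta})A_i(s)$. Hence
\[
\frac{c_0}h\int_s^{s+h}|M_1(\tau)-M_i(s)|_L^2\,\mathrm d\tau\le\frac{Ct^{1/2}}h+C_\eta t^{1/10-\eta}A_i(s)+A_i(s)-\frac1h\int_s^{s+h}A_1 .
\]
Integrate over $s\in I$. The last two terms together contribute $O(t^{1/2}+h/t)$, and the first two contribute $\la t^{1/10}$. Combining $i=1$ and $i=2$ by the triangle inequality gives $\int_I|M_1-M_2|_L^2\la t^{1/10}$.

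With the first claim, it follows that $\nm{\cc_1-\cc_2}_{L^2L^2}\la t^{1/20}$. Interpolate this with \eqref{cb} by means of \eqref{GN}.
\end{proof}

\subsection{The duality argument}
Let $p$ be the exponent of Lemma~\ref{L:mey}, and set
\[
\kappa=\min\Big\{\frac1{40},\frac14-\frac1{2p}\Big\},\qquad a=\frac12-\frac\kappa4,\qquad N^2=\int_0^Ts^{-2a}\nm{U(s)}^2\,\mathrm ds,\qquad\ell=t^{1/2+a}N .
\]
The number $N$ is finite because $U$ is bounded. We will show $N^2\le CT^{\kappa/2}N^2$. From now on $t=2^{-k}T$ with $k\ge1$.

\medskip\textbf{Step 1: Decomposition of the flux difference.}
By \eqref{stab} and the Cauchy--Schwarz inequality,
\begin{equation}\label{d1}
\nm\delta_{L^\infty(\HL)'}+\nm\delta_{L^2\cH^1}+\nm U_{L^1\bH}\lesssim\ell .
\end{equation}
Let $S=S_{u_1}\delta$, $m_i=m(u_i)$ and $\xi=\rho'm_\Om(\phi_1)\nabla S_\Om$. We have $\nm S_{L^2\cH^1}\lesssim t^{1/2}\ell$, and Lemma~\ref{L:W2} gives $\nm S_{L^2\cW^{2,q}}\la\ell$. By \eqref{GN} and \eqref{base},
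\begin{equation}\label{d2}
\nm{\nabla S}_{L^2\cL^r}\la t^{\frac14+\frac1{2r}}\ell,\qquad\nm\xi_{L^2W^{1,q}}\la\ell,\qquad\nm\xi_{L^2L^\infty}\la t^{1/4}\ell .
\end{equation}

For positive times, $S$ is locally bounded in $\cW^{2,q}$. Difference quotients in $\fa_{u_1}(S,\cdot)=(\delta,\cdot)$ then show that $\pt S\in L^2_{\rm loc}\cH^1$ and
\[
(\pt\delta,\Xi)=\fa_{u_1}(\pt S,\Xi)+(\pt m_1\nabla S,\nabla\Xi).
\]
Subtracting the two equations \eqref{CH}, we find that $H=M_1-M_2+\pt S$ solves
\[
\fa_{u_1}(H,\Xi)=\big(\delta V_2-(m_1-m_2)\nabla M_2-\pt m_1\nabla S,\nabla\Xi\big)-(U\cdot\nabla u_1,\Xi).
\]
Write $U=(U_\Om,U_\Ga)$ and $B_i=\rho_iv_i+J_i$. Then
\begin{equation}\label{dec}
B_1-B_2=\rho_1U_\Om+\pt\xi+\mathbf r,
\end{equation}
where
\[
\mathbf r=(\rho_1-\rho_2)v_2-\rho'\big(m_1\nabla H+\pt m_1\nabla S+(m_1-m_2)\nabla M_2\big)_\Om .
\]
We have $\nm{U\cdot\nabla u_1}_*\lesssim\nm U$ and $\nm{U\cdot\nabla u_1}\le\Lambda\nm U$. So \eqref{mey} gives
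\[
\nm{\mathbf r}_p\lesssim\nm{\delta V_2}_p+\nm{\delta\nabla M_2}_p+\nm{\pt u_1\nabla S}_p+\Lambda^{1-2/p}\nm U .
\]
In the three products, put the first factor in $L^2\cL^q$ and the second in $L^2\cL^r$, with $r$ slightly larger than $p$. By \eqref{base}, \eqref{d1} and \eqref{d2},
\begin{equation}\label{d3}
\nm{\mathbf r}_{L^1L^p}\la t^{-\frac14+\frac1{2p}}\ell .
\end{equation}

\textbf{Step 2: The adjoint problem.}
Let $Z$ solve $Z(T)=0$ and, at time $s$,
\begin{equation}\label{adj}
-\fm_1(Z,W)+\fd_{u_1}(Z,W)+\fs(\rho_1y;V_2,Z)=s^{-2a}(U,W)\qquad\text{for all }W=(y,y_\Ga)\in\bV .
\end{equation}
By Lemma~\ref{L:lin}, $Z$ exists and belongs to $\bX(s,T)$ for every $s>0$. We test with $Z$ and use \eqref{m2}. Ladyzhenskaya's inequality gives
\[
|\fs(\rho_1z;V_2,Z)|\le\epsilon\nm Z_\bV^2+C_\epsilon\big(\nm{V_2}_\bV^2+\nm{v_2}_4^4\big)\nm Z^2 .
\]
Also $\int_0^Ts^{-2a}\nm U\,\mathrm ds\lesssim N$. By Gronwall's lemma, $e(Z)\lesssim N$ on $(0,T)$.

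Next, apply Lemma~\ref{L:dy} to $\zeta Z$ on $(t,\min\{4t,T\})$. Here $\zeta=1$ on $I$, $|\zeta'|\lesssim1/t$, and $\zeta(4t)=0$ if $4t<T$. The third term in \eqref{adj} is a source whose $L^2L^2$ norm is at most
\[
C\nm{\nabla v_2}_{L^4L^4}e(\zeta Z)+C\nm{v_2}_{L^4L^4}Q(\zeta Z).
\]
The first part is $\la t^{-1/2}N$ by \eqref{QV}, and the second is absorbed. The other sources are $\lesssim t^{-1/2}N$. So on $I$, with $Q$ defined through $D_1$,
\begin{equation}\label{QZ}
Q(Z)\la t^{-1/2}N,\qquad\nm{\pt Z}_{L^2\cL^2}\la t^{-3/4}N .
\end{equation}
Interpolating between $e$ and $Q$ gives, for $2\le r<\infty$,
\begin{equation}\label{d4}
\nm Z_{L^\infty\cL^r}\la t^{-\frac12+\frac1r}N,\qquad\nm{\nabla z}_{L^4L^{2+}}\la t^{-1/4}N .
\end{equation}
The same bounds hold for $V_2$, without the factor $N$.

\medskip\textbf{Step 3: The duality identity.}
Subtract the two equations \eqref{mom}, written in the form \eqref{m2} and \eqref{cap}, and test with $Z$. Then use \eqref{dec}, and \eqref{adj} with $W=U$. With $\hat R=R_1-R_2$, we get
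\begin{equation}\label{dual}
s^{-2a}\nm U^2=-\frac{\mathrm d}{\mathrm ds}\Big[(R_1U,Z)+\tfrac12(\hat RV_2,Z)\Big]-\fs(\pt\xi;V_2,Z)-\sum_{i=1}^4\mathcal R_i,
\end{equation}
where
\begin{align*}
\mathcal R_1&=\tfrac12(\hat R\pt V_2,Z)-\tfrac12(\hat RV_2,\pt Z),&\mathcal R_2&=(\fd_{u_1}-\fd_{u_2})(V_2,Z),\\
\mathcal R_3&=\int_\Om(\nabla\phi_2\otimes\nabla\phi_2-\nabla\phi_1\otimes\nabla\phi_1):\nabla z,&\mathcal R_4&=\fs(\mathbf r;V_2,Z).
\end{align*}
In $\mathcal R_1$ and $\mathcal R_2$ we put $\delta$ in $L^2\cL^q$, and in $\mathcal R_3$ we put it in $L^2\cH^1$. For $\mathcal R_4$ we use \eqref{d3} and \eqref{d4} with $1/r=1/2-1/p$. By \eqref{QV}, \eqref{d1} and \eqref{QZ},
\[
\int_I|\mathcal R_1|\la t^{-\frac34}\ell N,\quad\int_I|\mathcal R_2|\la t^{-\frac12}\ell N,\quad\int_I|\mathcal R_3|\la t^{-\frac14}\ell N,\quad\int_I|\mathcal R_4|\la t^{-\frac34-\frac1{2p}}\ell N .
\]

\textbf{Step 4: The term containing $\pt\xi$.}
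For $W,Z\in\bV$, integration by parts gives
\[
\fs(\xi;W,Z)=-\int_\Om\big(\xi\cdot\nabla z+\tfrac12z\Div\xi\big)\cdot y+\frac12\int_\Ga(\xi\cdot\n)\,y_\Ga\cdot z_\Ga .
\]
The right-hand side is continuous in $W\in\bH$ when $Z\in\bV$ and $\xi\in W^{1,q}$. Mollifying in time and using the antisymmetry of $\fs$, we obtain
\[
\fs(\pt\xi;V_2,Z)=\frac{\mathrm d}{\mathrm ds}\fs(\xi;V_2,Z)+\mathcal R_5+\int_\Om(\xi\cdot\nabla z)\cdot\pt v_2-(\xi\cdot\nabla v_2)\cdot\pt z .
\]
Here $\mathcal R_5$ collects the terms containing $\Div\xi$ or $\xi\cdot\n$. By \eqref{d2}, it is estimated like $\mathcal R_1$, so $\int_I|\mathcal R_5|\la t^{-3/4}\ell N$.

In the last integral we substitute
\[
\pt v_2=D_2v_2+(\cc_1-\cc_2)\cdot\nabla v_2-\cc_1\cdot\nabla v_2,\qquad\pt z=D_1z-\cc_1\cdot\nabla z ,
\]
where $D_i=\pt+\cc_i\cdot\nabla$. The integral becomes $\mathcal R_6+\mathcal R_7+\mathcal R_8$, with
\begin{gather*}
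\mathcal R_6=\int_\Om(\xi\cdot\nabla z)\cdot D_2v_2-(\xi\cdot\nabla v_2)\cdot D_1z,\qquad\mathcal R_7=\int_\Om(\xi\cdot\nabla z)\cdot\big((\cc_1-\cc_2)\cdot\nabla v_2\big),\\
\mathcal R_8=-\int_\Om(\xi\wedge\cc_1)\,(\partial_1z\cdot\partial_2v_2-\partial_2z\cdot\partial_1v_2).
\end{gather*}
Put $\xi$ in $L^2L^\infty$ and the gradients in $L^\infty L^2$. By \eqref{QV}, \eqref{QZ} and Lemma~\ref{L:hol},
\[
\int_I|\mathcal R_6|\la t^{-3/4}\ell N,\qquad\int_I|\mathcal R_7|\la t^{-1+\frac1{40}}\ell N .
\]
The bracket in $\mathcal R_8$ equals $\partial_1(z\cdot\partial_2v_2)-\partial_2(z\cdot\partial_1v_2)$. We integrate by parts. There is no boundary term, because the tangential derivative of $w_2$ is normal while $z_\Ga$ is tangential. By \eqref{cb}, \eqref{d2} and \eqref{d4},
\[
\int_I|\mathcal R_8|\lesssim\nm{\nabla(\xi\wedge\cc_1)}_{L^1L^q}\nm z_{L^\infty L^{2+}}\nm{\nabla v_2}_{L^\infty L^2}\la t^{-1/4}\ell\cdot N\cdot t^{-1/2}.
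\]

\textbf{Step 5: Conclusion.}
We have shown that $s^{-2a}\nm U^2=-\Phi'-\sum_{i=1}^8\mathcal R_i$, where
\[
\Phi=(R_1U,Z)+\tfrac12(\hat RV_2,Z)+\fs(\xi;V_2,Z),\qquad\sum_{i=1}^8\int_I|\mathcal R_i|\la t^{-1+\kappa}\ell N=t^{3\kappa/4}N^2 .
\]
Clearly $\Phi(T)=0$. As $s\to0$, the first term of $\Phi$ tends to zero because $U(s)\to0$ in $\bH$. The second tends to zero by Lemma~\ref{L:hol}. The mean of $|\fs(\xi;V_2,Z)|$ over $I$ is $\la t^{-3/4}\ell N=t^{a-1/4}N^2$, and $a>1/4$. So $\Phi(s_k)\to0$ along some sequence $s_k\to0$.

Integrating over $(s_k,T)$ and summing over the dyadic intervals gives $N^2\le CT^{\kappa/2}N^2$, with $C$ independent of $T$. For small $T$ this forces $U=0$ on $[0,T]$. Then $\delta=0$ by \eqref{stab}, and $M_1=M_2$ by Lemma~\ref{L:sing}. This completes the proofs of Theorems~\ref{T1} and~\ref{T2}.\qed

\appendix
\section{The convective bulk-surface Cahn--Hilliard equation}\label{AppA}

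The mobility-weighted dual norm used below comes from \cite{CGGG,S0}. The treatment of the convective term is a discrete version of that in \cite{AGGi,GKS}. Implicit schemes with the singular potential were used in \cite{ADG,S2}.

\begin{theorem}\label{T:CH}
Let $u_0$ be admissible and $V\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$. The constants below depend only on the parameters, on $T$ and $\Pi u_0$, and on upper bounds for $E(u_0)$ and the norms of the velocities.
\begin{itemize}
\item[(i)] If \eqref{C} holds, then \eqref{CH} has a weak solution with $\nm M_{L^\infty\cH^1}+\nm{\pt u}_{L^2\cH^1}\le C(1+|M_0|_L)$.
\item[(ii)] Every weak solution satisfies $u\in C([0,T];\cH^1)$, $\Pi u=\Pi u_0$ and, for $0<t<T$,
\begin{gather}
E(u(t))+\int_0^t\fa_u(M,M)=E(u_0)+\int_0^t(uV,\nabla M),\label{CHen}\\
\nm M_{L^\infty(t,T;\cH^1)}^2+\nm{\pt u}_{L^2(t,T;\cH^1)}^2\le C\Big(1+\frac1t\int_{t/2}^t|M|_L^2\Big).\label{smooth}
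\end{gather}
Moreover, $\nm{\pt u}_*\lesssim|M|_L+\nm V$ and, a.e.\ in time and for $q<\infty$,
\begin{equation}\label{CHreg}
\nm u_{\cW^{2,q}}+\nm{\mathsf f(u)}_q\lesssim1+|M|_L,\qquad\nm M_{\cW^{2,q}}\lesssim\nh{\pt u}+\Lambda\nm V_\bV+\Lambda^2\nh M .
\end{equation}
\item[(iii)] Let $u_1,u_2$ be weak solutions with the same initial value and velocities $V_1,V_2$. Then $\delta=u_1-u_2$ satisfies
\begin{equation}\label{stab}
\nm{\delta(t)}_*+\nm\delta_{L^2(t/2,t;\cH^1)}\le C\int_0^t(t/s)^{1/4}\nm{V_1(s)-V_2(s)}\,\mathrm ds .
\end{equation}
In particular, weak solutions are unique.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: Time discretization.}
Let $h>0$ with $T/h\in\mathbb N$, and let $V^n$ be the mean of $V$ over $((n-1)h,nh)$. Set $u^0=u_0$, $\fa_n=\fa_{u^n}$ and $S_n=S_{u^n}$. By the direct method, we may choose $u^{n+1}$ to minimize
\begin{equation}\label{scheme}
E(u)+\frac h2\fa_n(S_nr,S_nr),\qquad r=\frac{u-u^n}h+V^{n+1}\cdot\nabla u^n,
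\end{equation}
over all $u\in\mathcal D$ with $\Pi u=\Pi u_0$. Write $r^{n+1}$ for the corresponding $r$, and $\dot u^{n+1}=(u^{n+1}-u^n)/h$.

The minimizer also minimizes the convex functional $E_0-(\mathsf cu^{n+1}-S_nr^{n+1},\cdot)$ under the same constraint. Since $\Pi u_0$ is interior to $\Pi\mathcal D$, there is a Lagrange multiplier in $\cN$. Hence
\begin{equation}\label{EL}
M^{n+1}=\partial E(u^{n+1})\in\HL,\qquad(r^{n+1},\Xi)+\fa_n(M^{n+1},\Xi)=0\quad\text{for all }\Xi\in\HL .
\end{equation}
Comparison with $u^n$ in \eqref{scheme} gives
\[
E(u^{n+1})+\tfrac h2\fa_n(M^{n+1},M^{n+1})\le E(u^n)+Ch\nm{V^{n+1}}^2.
\]
So far \eqref{C} has not been used.

Now assume \eqref{C}. Put $M^0=M_0$, $Y_0=1+\fa_0(M^0,M^0)$ and $Y_{n+1}=1+\fa_n(M^{n+1},M^{n+1})$. Then $\sum_{n\ge1}hY_n\le C$. By Lemma~\ref{L:sing} and \eqref{EL},
\begin{gather*}
\nh{M^n}^2+\nm{u^n}_{\cW^{2,4}}^2+\nm{\mathsf f(u^n)}_4^2\lesssim Y_n,\qquad\nm{r^{n+1}}_*^2+\nm{\dot u^{n+1}}_*^2\lesssim Y_{n+1},\\
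\nh{V^{n+1}\cdot\nabla u^n}^2\lesssim\nm{V^{n+1}}_\bV^2Y_n .
\end{gather*}
Testing \eqref{EL} with $M^{n+1}-M^n$ gives
\begin{equation}\label{a1}
Y_{n+1}-Y_n+2(r^{n+1},M^{n+1}-M^n)\le(\fa_n-\fa_{n-1})(M^n,M^n),
\end{equation}
where the right-hand side is zero for $n=0$.

We have $r^{n+1}\in\HK$, and $(\mathsf f(u),V^{n+1}\cdot\nabla u)=0$ for $u=u^n$ and $u=u^{n+1}$. Therefore
\[
\big(\mathsf f(u^{n+1})-\mathsf f(u^n),V^{n+1}\cdot\nabla u^n\big)=-h\big(\mathsf f(u^{n+1}),V^{n+1}\cdot\nabla\dot u^{n+1}\big).
\]
Using the monotonicity of $\mathsf f$ and then \eqref{int}, we obtain
\begin{align*}
\tfrac1h(r^{n+1},M^{n+1}-M^n)&\ge(\dot u^{n+1},r^{n+1})_K-(\mathsf c\dot u^{n+1},r^{n+1})-\big(\mathsf f(u^{n+1}),V^{n+1}\cdot\nabla\dot u^{n+1}\big)\\
&\ge c_0\nh{\dot u^{n+1}}^2-C(1+\nm{V^{n+1}}_\bV^2)(Y_n+Y_{n+1}).
\end{align*}
For $n\ge1$ we have $\nabla M^n=-\nabla S_{n-1}r^n$. By \eqref{bil}, the right-hand side of \eqref{a1} is at most
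\begin{align*}
Ch\nm{\dot u^n\nabla M^n}Y_n^{1/2}&\le Ch\big(\nh{\dot u^n}+\nh{r^n}\big)Y_n\\
&\le c_0h\nh{\dot u^n}^2+Ch\big(Y_n^2+\nm{V^n}_\bV^2Y_{n-1}\big).
\end{align*}
We insert these bounds in \eqref{a1} and sum over $n$. The sum $\sum_{n\ge1}h(Y_n+\nm{V^n}_\bV^2)$ is bounded, and $\max_nh\nm{V^n}_\bV^2\to0$ as $h\to0$. So for small $h$, the discrete Gronwall lemma gives
\[
\max_nY_n+\sum_nh\nh{\dot u^n}^2\le CY_0 .
\]
Along a subsequence, the interpolants of $u^n$ converge in $L^\infty\cW^{1,\infty}$, and those of $\dot u^n$ and $M^n$ converge weakly in $L^2\cH^1$. We pass to the limit in \eqref{EL}, using the maximal monotonicity of $\partial E_0$. This proves (i). The bounds \eqref{CHreg} follow from Lemmas~\ref{L:W2} and~\ref{L:sing}.

\textbf{Step 2: A differential inequality.}
Let $u_1$ have the regularity of (i) on an interval, and let $u_2$ be any weak solution with $\Pi u_2=\Pi u_1$. Put $U=V_1-V_2$, $S=S_{u_1}\delta$ and $Y=\fa_{u_1}(S,S)\simeq\nm\delta_*^2$. Then $S$ is continuous in $\cH^1$ and bounded in $\cW^{2,4}$, and
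\[
Y(t)-Y(s)=\big(\delta(t)-\delta(s),S(t)+S(s)\big)-(\fa_{u_1(t)}-\fa_{u_1(s)})(S(t),S(s)).
\]
Hence $Y$ is absolutely continuous, and $Y'\le2\langle\pt\delta,S\rangle+C\nm{\pt u_1\nabla S}Y^{1/2}$. By \eqref{CH},
\[
\langle\pt\delta,S\rangle=-(M_1-M_2,\delta)-\big((m(u_1)-m(u_2))\nabla M_2,\nabla S\big)+(u_1U+\delta V_2,\nabla S).
\]
By \eqref{sub} and \eqref{int}, $(M_1-M_2,\delta)\ge c_0\nh\delta^2-CY$. By \eqref{bil},
\[
\nm{\delta\nabla S}\lesssim\nh\delta Y^{1/2},\qquad\nm{\pt u_1\nabla S}\lesssim\nh{\pt u_1}Y^{1/2}+\nm{\pt u_1}_*\nh\delta .
\]
Young's inequality now gives
\begin{equation}\label{a2}
\begin{gathered}
Y'+c_0\nh\delta^2\le gY+C\nm UY^{1/2},\\
g=C\big(1+\nm{V_2}_\bV^2+|M_2|_L^2+\nm{\pt u_1}_*^2+\nh{\pt u_1}\big).
\end{gathered}
\end{equation}

\textbf{Step 3: Proof of (ii).}
Testing \eqref{CH} with elements of $\cN$ gives $\Pi u=\Pi u_0$. For a.e.\ $s$, the pair $u(s)$ satisfies \eqref{C}. By \eqref{a2} and Gronwall's lemma, $u$ coincides on $[s,T]$ with the solution from (i). Choosing $s\in(t/2,t)$ with $|M(s)|_L^2$ at most its mean value gives \eqref{smooth}.

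The chain rule for convex functionals \cite[Lemme 3.3]{Br} gives the energy identity on $[s,t]$ for $s>0$. As $s\to0$, we have $\nh{M(s)}\lesssim s^{-1/2}$ and $\nm{u(s)-u_0}_*=o(s^{1/2})$. So \eqref{sub} gives $\limsup E(u(s))\le E(u_0)$. With lower semicontinuity, this proves \eqref{CHen} and continuity in $\cH^1$ at $0$. Finally, \eqref{CHen} and \eqref{mean} bound $u$ in $L^\infty\cH^1$ and $M$ in $L^2\cH^1$. This gives the stated dependence of the constants.

\textbf{Step 4: Proof of (iii).}
Summing \eqref{smooth} over dyadic intervals gives $\int_0^Ts\nh{\pt u_1}^2\,\mathrm ds\le C$. By the Cauchy--Schwarz inequality,
\[
\int_s^tg\le C+C\big(\log\tfrac ts\big)^{1/2}\le C+\tfrac12\log\tfrac ts .
\]
So \eqref{a2} yields
\[
Y(t)^{1/2}\lesssim(t/s)^{1/4}Y(s)^{1/2}+\int_s^t(t/\tau)^{1/4}\nm{U(\tau)}\,\mathrm d\tau .
\]
Since $Y(s)\lesssim s$, the first term vanishes as $s\to0$. This bounds $\nm{\delta(t)}_*$. Integrating \eqref{a2} over $(t/2,t)$ gives the other half of \eqref{stab}.
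\end{proof}

\section{On the bulk-surface Stokes equation}\label{AppB}

Let $\cA_u$ be the self-adjoint operator on $\bH$ associated with $\fd_u$. For $W\in\bD$ and Lipschitz $u$,
\[
\cA_uW=P\big(-\Div(2\nu_\Om\D y),\ 2\nu_\Om\D y\,\n+\gamma y_\Ga\big).
\]
The pressure estimate in the next proof follows \cite[Appendix B]{GMT}.

\begin{lemma}\label{L:stokes}
If $u$ is Lipschitz, then $\cA_u$ has domain $\bD$, and $\nm W_\bD\le C(\nm{\cA_uW}+\Lambda^2\nm W_\bV)$ with $C$ independent of $u$.
\end{lemma}
\begin{proof}
Let $g$ be the bulk component of $\cA_uW$. Then $-\Div(2\nu_\Om\D y)+\nabla\pi=g$ for some $\pi\in L^2$ with mean zero, and $\nm\pi_2\lesssim\nm g_{H^{-1}}+\nm W_\bV$. Dividing by $\nu_\Om$ gives
\[
-\Delta y+\nabla(\pi/\nu_\Om)=(g+2\D y\nabla\nu_\Om)/\nu_\Om+\pi\nabla(1/\nu_\Om),\qquad y|_\Ga=\omega\boldsymbol\tau .
\]
By $H^2$-regularity for the Stokes system \cite[Chapter I]{Te}, $y\in H^2$ and $\nm W_\bD\lesssim\nm g_2+\Lambda(\nm W_\bV+\nm\pi_2)$. For $z\in H_0^1(\Om)$,
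\[
\int_\Om g\cdot z=\int_\Om2\nu_\Om\D y:\D Pz-\int_\Ga2\nu_\Om\D y\,\n\cdot Pz .
\]
Since $P$ is bounded on $H^1$, the trace inequality gives $\nm g_{H^{-1}}\lesssim\nm W_\bV^{1/2}\nm W_\bD^{1/2}$. Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{L:lin}
Let $I$ be a bounded interval and $u\in L^\infty(I;\cW^{2,4})\cap H^1(I;\cH^1)$ with $|u|\le1$. Let $\mathcal P(t):\bD\to\cL^2$ be a measurable family of linear maps such that
\[
\nm{\mathcal PW}\le k_1\nm y_{W^{1,4}}+k_2\nm W,\qquad k_1\in L^4(I),\quad k_2\in L^2(I).
\]
For $\mathbf g\in L^2(I;\cL^2)$ and $W_0\in\bV$, there is a unique $W\in\bX(I)$ with initial value $W_0$ and
\[
P(R\pt W+\mathcal PW)+\cA_uW=P\mathbf g .
\]
It satisfies $\nm W_\bX\le C(\nm{W_0}_\bV+\nm{\mathbf g}_{L^2\cL^2})$, where $C$ depends only on the parameters, on $|I|$ and on the stated norms of $u,k_1,k_2$. The same holds backward in time, with $-R\pt W$ in place of $R\pt W$.
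\end{lemma}
\begin{proof}
Freeze $u$ at a time $s$ and omit $\mathcal P$. The resulting equation is generated by a positive self-adjoint operator on $\bH$, equipped with the inner product $(R(s)\cdot,\cdot)$. This operator has form domain $\bV$ and, by Lemma~\ref{L:stokes}, domain $\bD$. The claim thus holds for the frozen problem on $(s,s+\epsilon)$, uniformly in $s$ and $\epsilon\le1$.

The omitted terms are bounded in $\cL^2$ by
\[
C\nm{u(t)-u(s)}_\infty\big(\nm{\pt W}+\nm W_\bD\big)+C\Lambda\nm W_\bV+k_1\nm y_{W^{1,4}}+k_2\nm W .
\]
By interpolation, $u$ is H\"older continuous in time with values in $\cL^\infty$. Also $\nm y_{L^4W^{1,4}}\lesssim\nm W_\bX$. So $I$ splits into a number of intervals, controlled by the stated norms, on each of which these terms form a small perturbation $\bX\to L^2\cL^2$. A Neumann series on each interval proves the lemma.
\end{proof}

\begin{thebibliography}{99}\footnotesize
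\bibitem{ADG} H. Abels, D. Depner, H. Garcke, Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities, J. Math. Fluid Mech. 15 (2013).
\bibitem{AGGi} H. Abels, H. Garcke, A. Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities, Math. Ann. 389 (2024).
\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, Math. Models Methods Appl. Sci. 22 (2012).
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert, O. Saari, Nonlocal self-improving properties: a functional analytic approach, Tunis. J. Math. 1 (2019).
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
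\bibitem{CD} Y. Chen, J. Du, Weak martingale solutions and large deviations for a variable-density anisotropic Cahn--Hilliard--Navier--Stokes system, arXiv:2612.01511.
\bibitem{CGGG} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, arXiv:2410.22234.
\bibitem{Gi} A. Giorgini, Well-posedness of the two-dimensional Abels--Garcke--Gr\"un model for two-phase flows with unmatched densities, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{GKS} A. Giorgini, P. Knopf, J. Stange, Regularity of a bulk-surface Cahn--Hilliard model driven by Leray velocity fields, arXiv:2506.18617.
\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system, SIAM J. Math. Anal. 51 (2019).
\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).
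\bibitem{KL} P. Knopf, C. Liu, On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: well-posedness, regularity theory and eigenvalue problems, Interfaces Free Bound. 23 (2021).
\bibitem{KLW} P. Knopf, M. Lv, H. Wu, Global quasi-strong solutions to the Voigt regularization of a diffuse interface model for incompressible two-phase flows with bulk-surface interaction, arXiv:2608.25578.
\bibitem{KS} P. Knopf, J. Stange, A thermodynamically consistent model for bulk-surface viscous fluid mixtures: model derivation and mathematical analysis, arXiv:2509.11925.
\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{Sa} G. Savar\'e, Weak solutions and maximal regularity for abstract evolution inequalities, Adv. Math. Sci. Appl. 6 (1996).
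\bibitem{S0} J. Stange, Well-posedness and long-time behavior of a bulk-surface Cahn--Hilliard model with non-degenerate mobility, arXiv:2507.16508.
\bibitem{S} J. Stange, Global well-posedness of strong solutions to a bulk-surface Navier--Stokes--Cahn--Hilliard model with non-degenerate mobilities in two dimensions, arXiv:2511.06847.
\bibitem{S2} J. Stange, On a bulk-surface Navier--Stokes--Cahn--Hilliard model: existence of weak solutions and asymptotic limits, arXiv:2608.24647.
\bibitem{Te} R. Temam, \emph{Navier--Stokes equations: theory and numerical analysis}, North-Holland, 1984.
\end{thebibliography}
\end{document}
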